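\documentclass[english,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\title[Stability and the dimension of harmonic currents]{Closed transversals, stability and the dimension of harmonic currents on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
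Let $\FF$ be a foliation of degree $d\geq 2$ on $\mathbb P^2$ with hyperbolic singularities and no foliated cycle. Deroin, Dupont and Kleptsyn proved that its harmonic current has transverse dimension at most $\frac{d-1}{d+2}$. Suppose that a closed transverse surface, other than a torus, is met exactly once by a set of leaves of positive measure. We prove that this bound is then attained, and that all leaves are discs except for countably many annuli. In degrees $2$ and $3$ we show that stability produces such a surface. It exists for every quasiconformally stable foliation having no holonomy of order two and no invariant line field outside its wandering set. The dimension is then $1/4$ or $2/5$. This is a partial analogue of Sullivan's theorem on stable Kleinian groups.
\end{abstract}

\maketitle
\tableofcontents

\part{Overview, statements and notations}

{\bf Overview.} Throughout, $\FF$ is a holomorphic foliation of degree $d\geq 2$ on $S=\mathbb P^2$, whose singularities are hyperbolic and which has no foliated cycle. In particular it has no invariant algebraic curve, and its leaves are covered by the disc. We write $S^*$ for the regular part. By Forn\ae ss and Sibony \cite{FS}, $\FF$ directs a unique harmonic current $T$ up to scale, and the support of $T$ lies in the closure of every leaf.

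Deroin, Dupont and Kleptsyn \cite{DDK} expressed the dimension of $T$ by means of the Furstenberg entropy $h_D$ and the leaf entropy $h_L$. These satisfy $0<h_D\leq h_L\leq 1$, and $h_L=1$ when $T$-almost every leaf is a disc. On $\mathbb P^2$ their theorems read as follows.
\begin{enumerate}
\item[(D1)] The transverse measures of $T$ are exact dimensional, of dimension $\frac{d-1}{d+2}\,h_D$.
\item[(D2)] If the holonomy pseudogroup is discrete along the support of $T$, then $h_D=h_L$.
\end{enumerate}
To extract a number from these statements, one has to know the topology of the leaves. We say that $\FF$ has the \emph{Anosov property} if all its leaves are discs, except for countably many annuli. Anosov conjectured that this holds generically, see \cite{Il}. The property is known for the Jouanolou foliations and for those satisfying the same convexity condition, by Alvarez and Deroin \cite{AD} and Gehlawat \cite{Ge1,Ge2}. That condition yields a hyperbolic real flow along the leaves, from which both structural stability and the topology of the leaves are deduced.

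This article obtains the Anosov property and the value of the dimension without any convexity or expansion hypothesis. They follow from a condition on one transverse surface. In low degree they follow from stability, under two additional assumptions.

\vspace{0.2cm}

{\bf Results.} A \emph{closed transversal} is a closed connected $C^1$ surface $\Sigma$, embedded in $S^*$ and transverse to $\FF$. The \emph{multiplier} of a loop in a leaf is the derivative of its holonomy.

\begin{mainthm}\label{thmA}
Let $\Sigma$ be a closed transversal which is not a torus. Assume that the points of $\Sigma$ whose leaf meets $\Sigma$ only once form a set of positive Lebesgue measure. Then:
\begin{enumerate}
\item No leaf meets $\Sigma$ twice.
\item For every leaf $L$, the multiplier $\pi_1(L)\to\C^*$ is injective. In particular $\FF$ has the Anosov property, and no leaf contains two separatrices.
\item We have $h_D=h_L=1$, and the transverse dimension of $T$ is $\frac{d-1}{d+2}$.
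\end{enumerate}
\end{mainthm}

Item (2) concerns all leaves, including those that never meet $\Sigma$.

A transverse disc is \emph{wandering} if it meets each leaf at most once. The \emph{wandering set} $\Omega$ is the union of the leaves meeting such discs. It plays the role of the domain of discontinuity of a Kleinian group. Holonomy invariant Beltrami differentials induce infinitesimal deformations of the transverse structure, see Definition \ref{d:induce}.

\begin{mainthm}\label{thmB}
Assume that $d=2$ or $d=3$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\FF$ has a closed transversal as in Theorem \ref{thmA}.
\item[(ii)] Every infinitesimal deformation of $\FF$ among foliations of degree $d$ is induced by an invariant Beltrami differential carried by $\Omega$, and no holonomy germ of a leafwise loop has order two.
\end{enumerate}
\end{mainthm}

We call $\FF$ \emph{quasiconformally stable} if it is conjugate to the nearby foliations by homeomorphisms which are transversely holomorphic motions, see Definition \ref{d:stable}. An \emph{invariant line field} on a saturated set is a nonzero invariant Beltrami differential carried by that set.

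\begin{maincor}\label{corC}
Let $\FF$ be quasiconformally stable, of degree $2$ (resp. $3$). Assume that no holonomy germ has order two and that there is no invariant line field on $S\setminus\Omega$. The latter holds for instance if $\Omega$ has full measure. Then the leaf space of $\Omega$ contains a compact curve of genus $3$ (resp. $6$), the foliation has the Anosov property, and $T$ has transverse dimension $1/4$ (resp. $2/5$).
\end{maincor}

These results do not settle Anosov's conjecture, nor the value of the dimension for a generic foliation: they say nothing about foliations all of whose leaves are dense. We do not claim new examples, and we do not know whether the foliations of Theorem \ref{thmA} are uniformly hyperbolic.

\vspace{0.2cm}

{\bf Outline of the proofs.} Let $X$ be the divergence free homogeneous vector field on $\C^3$ defining $\FF$. For $k\geq1$, let $H_k$ be the cokernel of $X$ acting on homogeneous polynomials of degree $k(d+2)$.

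\vspace{0.2cm}

{\bf First step.} An invariant Beltrami form of weight $k$ has a continuous potential $F$, and $XF$ is a polynomial. This defines a class in $H_k$ (Lemma \ref{l:potential}).

\vspace{0.2cm}

{\bf Second step.} The space $H_k$ has the same dimension as $H^1(\Sigma,T_\Sigma^k)$. Using the leaves that meet $\Sigma$ once, we deduce that every class comes from a potential (Proposition \ref{p:count}). So the equation $XF=P$ has a continuous solution for every polynomial $P$ of the relevant degrees.

\vspace{0.2cm}

{\bf Third step.} A loop with multiplier $1$ then has no polynomial periods. By Wermer's theorem on polynomial hulls, it bounds in its lifted leaf (Proposition \ref{p:hull}). Theorem \ref{thmA} follows.

\vspace{0.2cm}

{\bf Fourth step.} Condition (ii) of Theorem \ref{thmB} prescribes the number of moduli of the leaf space of $\Omega$. Comparing the weights $k=1$ and $k=2$ shows that the components carrying these moduli have no punctures. The second and third steps then apply to them.

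\vspace{0.2cm}

{\bf Notes and related results.} The potentials of weight $k$ and the comparison of dimensions are modelled on Bers' proof of the area inequality for Kleinian groups \cite{Be}, with $H_k$ in place of Eichler cohomology. Sullivan \cite{Su} proved that a non rigid, torsion free, structurally stable Kleinian group is convex cocompact, also by counting moduli. His theorem needs no assumption on line fields and gives hyperbolicity, so Corollary \ref{corC} is weaker in these two respects. His proof uses the quotient hyperbolic $3$-manifold, which is not available for a foliation.

Section \ref{s:leafspace} adapts the finiteness theorem of Ghys, G\'omez-Mont and Saludes \cite{GGS}, itself based on that of Ahlfors \cite{Ah}. We include the proofs we need. The genus of a closed transversal was computed in \cite{AD}. The surface of sinks constructed in \cite{AD,Ge1} satisfies the hypothesis of Theorem \ref{thmA}. For those foliations, the Anosov property and the dimension were already available from \cite{AD,Ge1,DDK}.

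Holomorphic convexity of loops in leaves is used by Firsova \cite{Fi} to prove the generic Anosov property on Stein manifolds, where the space of perturbations is infinite dimensional. In fixed degree, the destruction of loops with trivial holonomy is known for loops of generic Hamiltonian foliations \cite{GMN}.

\vspace{0.2cm}

{\bf Notations.}

\vspace{2mm}

{\small
\begin{tabular}{ll}
$N$, $T_\FF$ & normal and tangent bundles, $N\simeq\OO(d+2)$ and $T_\FF\simeq\OO(1-d)$\\
$g_d$ & $d(d+1)/2$, so that $2g_d-2=(d-1)(d+2)$\\
$\PP_m$ & homogeneous polynomials of degree $m$ on $\C^3$\\
$X$, $\omega$ & homogeneous vector field and $1$-form defining $\FF$\\
$(z,t)$ & coordinates in a flow box, $t$ being a first integral\\
$K$ & complement of small open balls around the singular points\\
$H_k$, $\beta_k$ & cokernel of $X$ in weight $k$, class of a Beltrami form\\
$\KK_k$ & basic potentials of weight $k$\\
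$Q(C)$ & integrable holomorphic quadratic differentials on a curve $C$\\
$\lesssim$, $\asymp$ & inequality and equality up to positive multiplicative constants
\end{tabular}}

\vspace{2mm}

A tensor is \emph{basic} if its coefficient in every flow box depends only on $t$. A function is \emph{log-Lipschitz} if it has modulus of continuity $O(r\log(e+1/r))$.

\part{Potentials of invariant Beltrami forms}

\section{The homogeneous vector field}

\subsection{The normal bundle}

Let $R$ be the radial vector field of $\C^3$. The foliation is defined by a homogeneous vector field $X$ of degree $d$. After subtracting a multiple of $R$, we assume that $\operatorname{div}X=0$.

\begin{lemma}\label{l:nozero}
If $x\in\C^3\setminus\{0\}$ lies over a singular point, then $X(x)=cx$ with $c\neq0$. In particular $X$ vanishes only at the origin.
\end{lemma}

\begin{proof}
By Euler's identity, $x$ is an eigenvector of $DX(x)$ with eigenvalue $dc$. The other eigenvalues are $\lambda_1+c$ and $\lambda_2+c$, where $\lambda_1,\lambda_2$ are those of the singular point. Hence $(d+2)c=-\lambda_1-\lambda_2$, which is nonzero because $\lambda_1/\lambda_2$ is not real.
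\end{proof}

Set $\omega=i_Ri_X(dx_1\wedge dx_2\wedge dx_3)$. Since $X$ preserves volume and $[R,X]=(d-1)X$, we have $L_X\omega=0$. Over a flow box we therefore get
\begin{equation}\label{eq:phi}
\omega=\varphi\,dt,\qquad X\varphi=0,
\end{equation}
where $\varphi$ is holomorphic, nowhere zero and homogeneous of degree $d+2$. We identify the section $f\,\partial_t^k$ of $N^k$ with the homogeneous function $F=f\varphi^k$, and we give it the norm $\|F\|=|F(x)|/|x|^{k(d+2)}$. A leafwise holomorphic section is basic exactly when $XF=0$. Let $ds$ denote the $1$-form along the orbits of $X$ such that $ds(X)=1$.

For $k\geq1$ we put
$$H_k=\PP_{k(d+2)+d-1}\,/\,X\PP_{k(d+2)}.$$
The map $X$ is injective on $\PP_{k(d+2)}$, since a polynomial first integral would give an invariant algebraic curve. As $\dim\PP_m=(m+1)(m+2)/2$, we obtain
\begin{equation}\label{eq:dim}
\dim H_k=(2k+1)(g_d-1).
\end{equation}

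\subsection{Singular points}\label{ss:sing}

Near each singular point, Poincar\'e's theorem gives coordinates $(y_1,y_2)$ in which $\FF$ is defined by $ay_1\partial_{y_1}+by_2\partial_{y_2}$, with $\Re a,\Re b>0$. Let $K$ be the complement of small open round balls in these coordinates. The real flow of this vector field crosses the concentric spheres transversally. It gives a leafwise deformation retraction $r:S^*\to K$. The same holds for slightly larger balls, so a basic tensor on the interior of $K$ extends uniquely to $S^*$.

The form $ay_1dy_2-by_2dy_1$ is a local generator of $N^*$, and the real flow at time $s$ multiplies it by $e^{(a+b)s}$. Hence a normal vector field $e$ along a leaf which is invariant by holonomy satisfies
\begin{equation}\label{eq:exit}
\|e(x)\|\lesssim\|e(r(x))\|,
\end{equation}
with a constant depending only on $\FF$.

We fix finitely many flow boxes $\D\times\D$, each relatively compact in a larger one, such that the bidiscs of radius $1/2$ cover $K$. We call them \emph{reference boxes}. In these boxes $\|\partial_t\|\asymp1$.

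\section{The classes $\beta_k$}

\subsection{Potentials}

\begin{definition}
A \emph{Beltrami form of weight $k$} is a measurable basic $N^k$-valued $(0,1)$-form $\mu=a(t)\,\partial_t^k\otimes d\bar t$ on $S^*$ such that the function $|a|\,\|\partial_t\|^{k-1}$ is essentially bounded.
\end{definition}

This function does not depend on the flow box. The forms of weight $1$ are the invariant Beltrami differentials.

\begin{lemma}\label{l:potential}
Let $\mu$ be a Beltrami form of weight $k$. There is a continuous section $F$ of $N^k$ over $S$ with $\db F=\mu$. It is leafwise holomorphic and locally log-Lipschitz on $S^*$, and $XF\in\PP_{k(d+2)+d-1}$. Any other solution, even one defined only on the interior of $K$, differs from $F$ by an element of $\PP_{k(d+2)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi}, $|dt|\,\|\partial_t\|$ is bounded for the Fubini--Study metric. Thus $\mu$ is a bounded form on $S$. It is $\db$-closed on $S^*$, hence on $S$, because cutting it off on balls of radius $\varepsilon$ creates an error $O(\varepsilon^3)$. Since $H^1(S,N^k)=0$, there is a solution $F$. It lies in $W^{1,p}$ for every finite $p$, so it is continuous.

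In a flow box, the coefficient of $F$ differs from a Cauchy transform of $a(t)$ by a holomorphic function of $(z,t)$. This gives the stated regularity. With \eqref{eq:phi}, it also shows that $XF$ is holomorphic over $S^*$. By Hartogs' theorem $XF$ is a polynomial. The last assertion also follows from Hartogs' theorem.
\end{proof}

We may therefore define
$$\beta_k(\mu)=[XF]\in H_k.$$
By the $W^{1,p}$ estimates, $\beta_k$ is continuous under bounded almost everywhere convergence. Let $\KK_k$ be the space of continuous basic sections $G$ of $N^k$ over $S^*$ such that the distribution $\db G$ is a Beltrami form of weight $k$. By Lemma \ref{l:potential}, the elements of $\KK_k$ are bounded and locally log-Lipschitz, and
\begin{equation}\label{eq:kernel}
\beta_k(\mu)=0\iff \mu=\db G\ \text{ for some }G\in\KK_k.
\end{equation}

\subsection{Transverse curves}

A \emph{transverse curve} is a Riemann surface $C$, possibly disconnected, whose charts are identified with transverse discs in such a way that the changes of charts are holonomy maps. Closed transversals are examples, and so are Hausdorff open subsets of the leaf space of $\Omega$. Each $c\in C$ determines a leaf $L_c$, and basic sections of $N^k$ restrict to sections of $T_C^k$. A measurable set $E\subset C$ is \emph{free} if $L_{c'}\neq L_c$ for all $c\in E$ and $c'\in C\setminus\{c\}$.

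\begin{lemma}\label{l:free}
A free set $E$ of positive measure contains a relatively compact set $E'$ of positive measure with the following property. For every $k$, each bounded $T_C^k$-valued $(0,1)$-form carried by $E'$ is the restriction to $C$ of a unique Beltrami form of weight $k$ carried by the saturation of $E'$.
\end{lemma}

\begin{proof}
We may assume that $E$ is relatively compact in a chart with coordinate $t$. All holonomy germs are germs of countably many holomorphic maps, and those which differ from the identity have isolated fixed points. After removing a countable set, the leaves of $E$ have no holonomy. So $\partial_t$ extends by holonomy along $L_c$ for $c\in E$. Let $M(c)$ be the supremum of its norm on $L_c$.

Fix a reference box. Each plaque of $L_c$ in this box is reached from $c$ by a unique holonomy germ $h$, and the norm of $\partial_t$ on that plaque is comparable to $|h'(c)|$. Since $E$ is free, distinct points of $E$ give distinct plaques. The change of variables formula gives
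$$\int_E\ \sum_{\text{plaques of }L_c}|h'(c)|^2\ d\mathrm{Leb}(c)\ \leq\ \mathrm{Leb}(\D).$$
There are finitely many reference boxes, so \eqref{eq:exit} shows that $M$ is finite almost everywhere. Take $E'=\{c\in E:M(c)\leq n\}$ with $n$ large. A bounded form on $E'$ extends by holonomy to the saturation of $E'$, and by zero elsewhere. The bound on $M$ makes it a Beltrami form of weight $k$. Its restriction to $C$ is the original form, because $E$ is free.
\end{proof}

We use the same letter for a form on $E'$ and for its extension.

\begin{proposition}\label{p:count}
Let $C$ be a compact transverse curve with $\chi(C)=2-2g_d$. Assume that each component has genus at least $2$ and contains a free subset of $C$ of positive measure. Let $E'$ be the union of the sets given by Lemma \ref{l:free}, and let $\mathcal M_k$ be the space of bounded $T_C^k$-valued $(0,1)$-forms carried by $E'$. Then for every $k\geq1$ the map $\beta_k:\mathcal M_k\to H_k$ is onto, and its kernel consists of the forms which are $\db$-exact on $C$.
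\end{proposition}

\begin{proof}
A holomorphic section of $(T_C^*)^{k+1}$ which vanishes almost everywhere on $E'$ is zero. By Serre duality, $\mathcal M_k$ maps onto $H^1(C,T_C^k)$. By Riemann--Roch, the exact forms thus have codimension $(2k+1)(g_d-1)$ in $\mathcal M_k$.

If $\beta_k(\mu)=0$, the section $G$ of \eqref{eq:kernel} restricts to $C$ and shows that $\mu$ is exact. So $\ker\beta_k$ is contained in the space of exact forms. Its codimension is at most $\dim H_k$, which by \eqref{eq:dim} is the codimension just computed. Both assertions follow.
\end{proof}

\part{Topology of the leaves and dimension}

\section{Polynomial hulls of loops}

We use two classical theorems.

\smallskip

\emph{Wermer--Stolzenberg} \cite{We,St}. Let $\gamma\subset\C^n$ be a smooth simple closed curve with polynomial hull $\widehat\gamma$. If $\widehat\gamma=\gamma$, polynomials are dense in the continuous functions on $\gamma$. Otherwise $\widehat\gamma\setminus\gamma$ is an analytic subset of $\C^n\setminus\gamma$ of pure dimension one.

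\smallskip

\emph{Thullen--Remmert--Stein} \cite{RS}. Let $A$ be an irreducible analytic curve in a complex manifold $\mathcal N$, and let $V$ be an analytic curve in $\mathcal N\setminus A$. If $\overline V$ does not contain $A$, then $\overline V$ is analytic in $\mathcal N$.

\begin{proposition}\label{p:hull}
If $\beta_k$ is onto for every $k\geq1$, then the multiplier $\pi_1(L)\to\C^*$ is injective for every leaf $L$.
\end{proposition}

\begin{proof}
Let $\widehat S$ be the quotient of $\C^3\setminus\{0\}$ by the roots of unity of order $d+2$. The monomials of degree $d+2$ embed it in some $\C^n$, and $\widehat S\cup\{0\}$ is an algebraic cone. By Lemma \ref{l:nozero}, $X$ defines a foliation without singularities on $\widehat S$. Let $O$ be one of its leaves lying over $L$. The function $\varphi$ of \eqref{eq:phi} is a linear coordinate on the fibres of $\widehat S\to S$, and is locally constant on $O$. Hence $O\to L$ is the covering associated with the kernel of the multiplier. We must show that $O$ is simply connected.

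The surface $O$ is open, so its fundamental group is free and it suffices to prove that $H_1(O,\Z)=0$. Let $\gamma\subset O$ be a smooth simple closed curve. We show that it bounds in $O$.

\smallskip

\emph{The hull of $\gamma$ is not trivial.} For $P\in\PP_{k(d+2)+d-1}$, the form $P\,ds$ descends to $\widehat S$. By hypothesis $P=XF$ for a leafwise holomorphic function $F$ on $\widehat S$, so $\int_\gamma P\,ds=0$. Choose $P_0\in\PP_{2d+1}$ which does not vanish identically over $\gamma$. A polynomial on $\C^n$ pulls back to a sum of homogeneous polynomials whose degrees are multiples of $d+2$. So the nonzero measure $P_0\,ds$ on $\gamma$ annihilates all polynomials. By the Wermer--Stolzenberg theorem, $\widehat\gamma\setminus\gamma$ is a nonempty analytic curve. Let $V$ be one of its irreducible components. It lies in $\widehat S\cup\{0\}$, and $V\cup\gamma$ is compact.

\smallskip

\emph{The curve $V\setminus\{0\}$ lies in $O$.} Let $A\subset O$ be a thin annulus around $\gamma$, closed in a neighbourhood $\mathcal N$ of $\gamma$ in $\C^n\setminus\{0\}$. Let $A^\pm$ be the components of $A\setminus\gamma$. Let $V'$ be the union of the irreducible components of $V\cap\mathcal N$ other than $A^+$ and $A^-$. Its closure meets $A\setminus\gamma$ in a discrete set, so $\overline{V'}$ is analytic in $\mathcal N$ by the Thullen--Remmert--Stein theorem.

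If $V$ contained both of $A^\pm$, or neither, then $\overline V$ would be a compact analytic curve in $\C^n$, which is impossible. So $V$ contains exactly one of them, say $A^+$. Being irreducible, $V$ is then tangent to the foliation. An invariant analytic curve of a nonsingular foliation is locally a finite union of plaques. Consequently the connected set $V\setminus\{0\}$ is an open subset of $O$, and $\overline{V'}$ is disjoint from $A$. Thus $V$ coincides with $A^+$ near $\gamma$.

\smallskip

\emph{The curve $V$ avoids the origin.} Otherwise, take a branch of $V$ at $0$. Its projection to $S$ extends to a nonconstant holomorphic germ $(\C,0)\to(S,p)$ tangent to $\FF$. If $p$ were regular, $\varphi$ would be a nonzero constant on the punctured branch and would also tend to $0$. So $p$ is singular and the germ covers a separatrix. A small circle in the branch is then a closed loop of $O$ which projects to a nonzero power of the loop around $p$ in the separatrix. That power would have multiplier $1$. This is impossible, since the multiplier of a separatrix of a hyperbolic singularity has modulus different from $1$.

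\smallskip

Hence $V\cup\gamma$ is a compact subsurface of $O$ with boundary $\gamma$.
\end{proof}

\section{Closed transversals (proof of Theorem \ref{thmA})}\label{s:proofA}

\subsection{The genus} Orient $\Sigma$ by the transverse complex structure, and write $[\Sigma]=n[\ell]$, where $\ell$ is a line. The tangent and normal bundles of $\Sigma$ are the restrictions of $N$ and $T_\FF$. Hence
$$\chi(\Sigma)=(d+2)n,\qquad n^2=(1-d)n.$$
Since $\Sigma$ is not a torus, $n=1-d$ and $\Sigma$ has genus $g_d$. By hypothesis it contains a free set of positive measure. So Proposition \ref{p:count} applies to $C=\Sigma$, and Proposition \ref{p:hull} applies in turn.

\subsection{Item (1)} Suppose that two distinct points $c,c'\in\Sigma$ lie on the same leaf. Let $\mu\in\mathcal M_1$ be orthogonal to $Q(\Sigma)$. By Proposition \ref{p:count} and \eqref{eq:kernel}, $\mu=\db v$ with $v\in\KK_1$. In fixed charts we have $v(c')=\kappa\,v(c)$, where $\kappa\neq0$ is the derivative of a holonomy map and does not depend on $v$.

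By Riemann--Roch, there are meromorphic quadratic differentials $q_c$ and $q_{c'}$ whose only poles are simple poles at $c$ and at $c'$ respectively. By Cauchy's formula we may normalize them so that $\int q_c\,\db v=v(c)$ and $\int q_{c'}\,\db v=v(c')$. Then $q_{c'}-\kappa q_c$ annihilates every $\mu\in\mathcal M_1$ orthogonal to $Q(\Sigma)$. It therefore agrees with an element of $Q(\Sigma)$ almost everywhere on $E'$, hence everywhere. This contradicts the pole at $c'$.

\subsection{Item (2)} The multiplier is injective by Proposition \ref{p:hull}. The group $\pi_1(L)$ is then both free and abelian, so $L$ is a disc or an annulus. An annulus passes through an isolated fixed point of a holonomy map, so there are only countably many annuli. If a leaf contained two separatrices, they would be its two ends and its closure would be an invariant algebraic curve.

\subsection{Item (3)} By Item (1), the leaves meeting $\Sigma$ lie in $\Omega$. Let $D$ be a transverse disc meeting the support of $T$. Every leaf accumulates on this support, so $D$ contains a wandering disc $D'$. If holonomy maps $h_n$ converge uniformly to the identity on $D$, then for large $n$ they send a smaller disc into $D'$. They equal the identity on that disc, hence on $D$. So the pseudogroup is discrete along the support of $T$, and $h_D=h_L$ by (D2).

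The transverse measures of $T$ have positive dimension, so they give no mass to a countable union of leaves. By Item (2), almost every leaf is a disc, and $h_L=1$. We conclude by (D1). \qed

\part{Stable foliations}

\section{The leaf space of the wandering set}\label{s:leafspace}

In this section and the next one, $d\geq2$ is arbitrary. Let $U$ be the open saturated set of points of $S^*$ where some $v\in\KK_1$ is nonzero. Let $U_0$ be the union of the components of $U$ that meet $\Omega$, and let $C_0$ be the leaf space of $U_0$.

Choose a smooth field of real $2$-planes on $S^*$, complementary to $T_\FF$ and tangent to the concentric spheres in the balls of Section \ref{ss:sing}. We call it \emph{horizontal}. A horizontal path stays in a compact subset of $S^*$. The horizontal lift of $v\in\KK_1$ is locally log-Lipschitz, so by Osgood's theorem it has a flow $\Phi_v^s$, defined for all real $s$. This flow consists of homeomorphisms preserving $\FF$, hence preserving $\Omega$. It fixes the zeros of $v$, so it preserves each component of $U$.

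\begin{lemma}\label{l:hausdorff}
The set $U_0$ is contained in $\Omega$, and $\Omega\setminus U_0$ has measure zero. The space $C_0$ is Hausdorff, hence a transverse curve.
\end{lemma}

\begin{proof}
Let $v(x)\neq0$, and put $\Psi_\zeta=\Phi_v^{\Re\zeta}\circ\Phi_{iv}^{\Im\zeta}$. In a flow box, $\Psi_\zeta$ moves the transverse coordinate of $x$ by $v(x)\zeta+o(|\zeta|)$. By Brouwer's theorem, every plaque close to $x$ contains a point $\Psi_\zeta(x)$ with $\zeta$ small. So the group generated by the flows acts transitively on the leaves of each component of $U$. This gives $U_0\subset\Omega$.

Suppose that leaves $L_n$ have points tending to $x\in L$ and points tending to $x'\in L'$, where $L,L'\subset U_0$. Write $L_n=\Psi_{\zeta_n}(L)$ with $\zeta_n\to0$. Applying $\Psi_{\zeta_n}^{-1}$, we get points of $L$ tending to $x'$. A wandering disc through $x'$ meets $L$ at most once, so $L=L'$. Thus $C_0$ is Hausdorff.

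If $\Omega\setminus U_0=\Omega\setminus U$ had positive measure, it would carry an infinite dimensional space of invariant Beltrami differentials. By \eqref{eq:kernel}, a nonzero one would equal $\db v$ with $v\in\KK_1$. But $v$ vanishes outside $U$, and the derivatives of a $W^{1,p}$ function vanish almost everywhere on its zero set.
\end{proof}

\begin{lemma}\label{l:complete}
The projection $U_0\to C_0$ is a locally trivial smooth fibration. For every $v\in\KK_1$ and every component $C$ of $C_0$, there are compactly supported Lipschitz functions $\chi_n:C\to[0,1]$, eventually equal to $1$ on each compact set, such that $|v\,\db\chi_n|\to0$ uniformly.
\end{lemma}

\begin{proof}
Choose $v_1=v,v_2,\dots$ in $\KK_1$ with no common zero in $U$. Choose $\varepsilon_j>0$ so small that
$$\sigma=\sum_j\varepsilon_j\|v_j\|$$
is locally log-Lipschitz on $S^*$. The transverse metric $\mathfrak g=\|\cdot\|/\sigma$ on $U$ is continuous and basic, so it descends to $C_0$. It satisfies $|v|_{\mathfrak g}\leq1/\varepsilon_1$.

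Let $c$ be a smooth path in $C_0$ of finite $\mathfrak g$-length. A horizontal lift of $c$ has speed $\lesssim\delta\log(e+1/\delta)\,|c'|_{\mathfrak g}$, where $\delta$ is the minimum of $1$ and the distance to $S^*\setminus U$. Hence $\delta$ stays bounded below, and the lift exists along the whole path and converges in $U_0$. So the horizontal planes form a complete Ehresmann connection, which gives the fibration, and $\mathfrak g$ is complete. Take for $\chi_n$ a cut-off function of the $\mathfrak g$-distance to a base point, with slope at most $1/n$.
\end{proof}

A bounded Beltrami differential on $C_0$ lifts to $U_0$ and extends by zero to a Beltrami form of weight $1$. Let $B\subset H_1$ be the image of these forms under $\beta_1$.

\begin{proposition}\label{p:finite}
A bounded Beltrami differential $\mu$ on $C_0$ satisfies $\beta_1(\mu)=0$ if and only if it is orthogonal to $Q(C_0)$. Hence $\dim Q(C_0)=\dim B$. Each component of $C_0$ is a compact curve with finitely many punctures, and none is a torus.
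\end{proposition}

\begin{proof}
If $\mu=\db v$ with $v\in\KK_1$ and $q\in Q(C_0)$, then on each component
$$\int\chi_n\,q\,\db v=-\int q\,v\,\db\chi_n\longrightarrow0.$$
So $\mu$ is orthogonal to $Q(C_0)$.

Now let $\xi$ be a smooth compactly supported vector field on $C_0$, lifted to $U_0$ and extended by zero. We claim that $\xi\in\KK_1$. We have $\|\xi\|\lesssim\sigma$, and $\sigma$ vanishes on the boundary of $U_0$ in $S^*$. So on a transverse disc $\xi$ is continuous and is $O(\delta\log(1/\delta))$, where $\delta$ is the distance to the complement of $U_0$. Following Ahlfors, multiply $\xi$ by $\theta(n^{-1}\log\log(1/\delta))$, where $\theta$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The derivative of this factor contributes $O(1/n)$ uniformly. Letting $n\to\infty$, we see that the distribution $\db\xi$ is the lift of the bounded form $\db\xi$ of $C_0$. This proves the claim.

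Let $\ell$ be a linear form on $H_1$. By the continuity of $\beta_1$, the functional $\ell\circ\beta_1$ is given by an integrable quadratic differential on $C_0$. By the claim it annihilates every $\db\xi$, so it is holomorphic by Weyl's lemma. Hence $\beta_1(\mu)=0$ whenever $\mu$ is orthogonal to $Q(C_0)$.

In particular $Q(C_0)$ has finite dimension, equal to $\dim B$. A connected Riemann surface with finite dimensional $Q$ is a compact curve with finitely many punctures \cite{Ah}. Finally, on a torus component a nonzero holomorphic vector field would give an element of $\KK_1$ with $\db\xi=0$. That is a polynomial first integral of $X$, which does not exist.
\end{proof}

\section{Potentials of weight two at a puncture}

\begin{proposition}\label{p:puncture}
Assume that no holonomy germ has order two. Let $C$ be a component of $C_0$ with $\chi(C)<0$, and let $w$ be a coordinate centred at one of its punctures. If $G\in\KK_2$ is holomorphic on $C$ near this puncture, then $G=O(w^2)\,\partial_w^2$.
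\end{proposition}

\subsection{The field $w\partial_w$}

We first find $v\in\KK_1$ equal to $w\partial_w$ near the puncture. Let $\xi=\chi\,w\partial_w$, where $\chi$ is a smooth cut-off function equal to $1$ near $w=0$. The elements of $Q(C)$ have at most simple poles, so they are orthogonal to $\db\xi$. By Proposition \ref{p:finite}, $\db\xi=\db v$ for some $v\in\KK_1$, and $v$ is holomorphic near every puncture of $C$.

For $j\geq-1$, the function $w^j$ is integrable near $0$. Lemma \ref{l:complete} gives
$$\int w^j\,\db(\chi v)=-\lim_n\int w^j\chi\,v\,\db\chi_n=0.$$
So the Laurent coefficients of $v$ of index at most $0$ vanish. The same holds at the other punctures. Thus $v-\xi$ is a holomorphic vector field on the compactification of $C$ vanishing at the punctures. It is zero because $\chi(C)<0$. After rescaling $w$, we have $v=w\partial_w$ for $0<|w|<1$.

Write $w=e^\tau$, and let $m(w)$ be the supremum of $\|v\|$ on the leaf $L_w$. The function $m$ is positive and bounded. Let $x\in K\cap L_w$, and choose a reference box whose bidisc of radius $1/2$ contains $x$. Let $t_x$ be the solution of $dt/d\tau=v(t)$ in this box taking the value $t(x)$ at $\log w$. Trajectories never reach a zero of $v$. So $t_x$ continues holomorphically along any path in $\{\Re\tau<0\}$, as long as it stays within distance $1/2$ of $t(x)$. Moreover
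\begin{equation}\label{eq:lift}
w(t_x(\tau))=e^\tau,\qquad |t_x'(\tau)|\lesssim m(e^\tau).
\end{equation}

\subsection{The section $G$ is meromorphic}

Since $m$ is bounded, there is $r_0\in(0,1)$ such that $t_x$ is defined on the disc of radius $r_0$ around $\log w$, whenever $|w|<1/e$. It is injective there by \eqref{eq:lift}. By \eqref{eq:exit} we may choose $x$ with $\|v(x)\|\asymp m(w)$. Koebe's distortion theorem then gives $m(e^{\tau'})\gtrsim m(e^\tau)$ for $|\tau'-\tau|\leq r_0/2$. Iterating, we find $b>0$ such that $m(w)\gtrsim|w|^b$ near $0$.

Write $G=f(w)\,v^2$ near the puncture. As $G$ is bounded, so is $|f|\,m^2$. Hence $f$ is meromorphic at $0$. Proposition \ref{p:puncture} asserts that $f$ has no pole. We suppose from now on that it has one, so that
\begin{equation}\label{eq:decay}
m(w)\lesssim|w|^{1/2}.
\end{equation}

\subsection{The lifts close up}

Fix a small $\varepsilon>0$, and let $x\in K$ with $0<|w(x)|<\varepsilon$. Starting from $\log w(x)$, any point of the half-plane $\mathbf H=\{\Re\tau<\log2\varepsilon\}$ can be reached by moving far to the left, then vertically, then to the right. By \eqref{eq:lift} and \eqref{eq:decay}, $t_x$ moves by $O(\sqrt\varepsilon)$ along such a path. Exhausting $\mathbf H$ by rectangles, we see that $t_x$ is holomorphic on $\mathbf H$, and that
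$$|t_x'(\tau)|+|t_x(\tau)-t_\infty|\lesssim e^{\Re\tau/2}$$
for some $t_\infty$.

By Koebe's theorem, the derivative of a univalent function on $\mathbf H$ decays at most polynomially along a horizontal ray. So $t_x$ is not injective. If $t_x(\tau')=t_x(\tau'')$, then $\tau'-\tau''\in2i\pi\Z$ by \eqref{eq:lift}, and this difference is a period of $t_x$ by uniqueness for the differential equation. Hence $t_x$ is an injective function of $u=e^{\tau/\nu}$ for some integer $\nu\geq1$. It extends univalently to $u=0$, so $|t_x-t_\infty|\asymp|w|^{1/\nu}$. This forces $\nu\leq2$.

\subsection{The case $\nu=2$}

Regard $t_x$ as a function of $u$, and fix a small $u_0\neq0$. The points $(0,t_x(u_0))$ and $(0,t_x(-u_0))$ of the reference box lie on the same leaf. Join them by a leafwise path $\gamma$, and put $\gamma_s=\Phi_v^{-s}\circ\gamma$. The endpoints of $\gamma_s$ stay in the box, on the plaques $t_x(\pm e^{-s/2}u_0)$.

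By \eqref{eq:decay}, $\gamma_s$ converges uniformly in $S^*$ as $s\to+\infty$. The limit is a leafwise path with both endpoints on the plaque $t_\infty$, and we close it up in that plaque. The holonomy of this loop sends $t_x(e^{-s/2}u_0)$ to $t_x(-e^{-s/2}u_0)$ for all large $s$. It is therefore the involution $u\mapsto-u$, contrary to our assumption.

\subsection{The case $\nu=1$ for every $x$}

Now each $t_x$ is a univalent function of $w$ on $\{|w|<2\varepsilon\}$. Let $\eta=\chi(w)\partial_w$, with $\chi$ smooth, supported in $\{|w|<\varepsilon/2\}$ and equal to $1$ at $0$. Lift $\eta$ to $U_0$.

Take a transverse disc contained in $K$ and in the bidisc of radius $1/2$ of a reference box. On it, the nonzero values of $\eta$ lie in the discs $t_x(\{|w|<\varepsilon/2\})$, which are pairwise equal or disjoint. On each of them $\eta$ has coefficient $\chi(w)t_x'(w)$. This function is smooth at the centre and compactly supported. By Koebe's bound on $t_x''/t_x'$, its derivatives with respect to $t$ are bounded independently of $x$. So $\eta$, extended by continuity at the centres and by zero elsewhere, is Lipschitz.

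This extension is invariant by holonomy outside countably many leaves, hence everywhere by continuity. It thus defines an element of $\KK_1$, which does not vanish at the centre $t_x(0)$. So this centre belongs to $U$, and to the component of $U$ lying over $C$. Its image in $C$ is a limit of points with $w\to0$, which is absurd since $w=0$ is a puncture. This completes the proof of Proposition \ref{p:puncture}. \qed

\section{Stability (proofs of Theorem \ref{thmB} and Corollary \ref{corC})}

\subsection{Counting moduli}

\begin{proposition}\label{p:closed}
Let $d\geq2$. Assume that $B=H_1$ and that no holonomy germ has order two. Then some component of $C_0$ is a compact curve of genus $g_d$, and $\FF$ has a closed transversal as in Theorem \ref{thmA}.
\end{proposition}

\begin{proof}
Let $C_1,\dots,C_r$ be the components of $C_0$ with $Q(C_i)\neq0$. Let $\overline C_i$ be the compactification of $C_i$, of genus $p_i$, and let $D_i$ be its divisor of $n_i$ punctures. There is no torus among the $C_i$, so $\chi(C_i)<0$. Proposition \ref{p:finite} and \eqref{eq:dim} give
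\begin{equation}\label{eq:one}
\sum_i\big(3(p_i-1)+n_i\big)=3(g_d-1).
\end{equation}

Every subset of $C_0$ is free. Choose $E_i'\Subset C_i$ as in Lemma \ref{l:free}. By Serre duality, the bounded forms of weight $2$ carried by $\bigcup E_i'$ map onto
$$\bigoplus_iH^1\big(\overline C_i,\,T^2_{\overline C_i}(-2D_i)\big).$$
If such a form $\mu$ satisfies $\beta_2(\mu)=0$, then $\mu=\db G$ with $G\in\KK_2$. By Proposition \ref{p:puncture}, $G$ vanishes to order two at the punctures, so the class of $\mu$ in the sum above is zero. The dimension of that sum is therefore at most $\dim H_2$. By Riemann--Roch,
\begin{equation}\label{eq:two}
\sum_i\big(5(p_i-1)+2n_i\big)\leq5(g_d-1).
\end{equation}
Subtracting $5/3$ times \eqref{eq:one} from \eqref{eq:two}, we get $\sum n_i\leq0$. So $C=\bigcup C_i$ is compact, its components have genus at least $2$, and $\chi(C)=2-2g_d$.

By Propositions \ref{p:count} and \ref{p:hull}, the multiplier is injective for every leaf. The leaves in $\Omega$ have no holonomy, so they are discs. The fibration of Lemma \ref{l:complete} thus has contractible fibres, and it has a smooth section over $C_1$. Its image is a closed transversal, not a torus, meeting each leaf at most once. By Section \ref{s:proofA}, its genus is $g_d$.
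\end{proof}

\subsection{Infinitesimal deformations}

An infinitesimal deformation of $\FF$ is given by a homogeneous vector field $Y$ of degree $d$, through the family $X+bY$.

\begin{definition}\label{d:induce}
An invariant Beltrami differential $\mu$ \emph{induces} $Y$ if there is a continuous section $F$ of $N$ with $\db F=\mu$ and $XF=\omega(Y)$. Equivalently, $\beta_1(\mu)=[\omega(Y)]$.
\end{definition}

The next lemma is the only place where the degree is restricted.

\begin{lemma}\label{l:lowdegree}
If $d\leq3$, every element of $H_1$ has the form $[\omega(Y)]$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of the singular set, which is reduced. The form $\omega$ gives the exact sequence
$$0\to\OO(1-d)\to TS\to\mathcal I(d+2)\to0.$$
Twisting by $\OO(d-1)$ and using $H^1(S,\OO)=0$, we see that the $\omega(Y)$ are exactly the elements of $\PP_{2d+1}$ vanishing at the singular points. We also have $H^1(S,TS)=0$, and $H^2(S,\OO(1-d))=0$ for $d\leq3$. Hence $H^1(S,\mathcal I(d+2))=0$, so an element $P_1\in\PP_{d+2}$ can take arbitrary values at the singular points.

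Over a singular point, $XP_1(x)=c(d+2)P_1(x)$ with $c\neq0$, by Lemma \ref{l:nozero}. Given $P\in\PP_{2d+1}$, we can therefore choose $P_1$ so that $P-XP_1$ vanishes at the singular points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Assume (ii). By Lemma \ref{l:hausdorff}, an invariant Beltrami differential carried by $\Omega$ comes from $C_0$. By Lemma \ref{l:lowdegree} we get $B=H_1$, and Proposition \ref{p:closed} gives (i).

Assume (i). The saturation of $\Sigma$ lies in $\Omega$ by Theorem \ref{thmA}. By Proposition \ref{p:count}, every class $[\omega(Y)]$ comes from a Beltrami differential carried by this saturation. A loop whose holonomy has order two would have multiplier $-1$. Its square would be nontrivial in the free group $\pi_1(L)$ and would have multiplier $1$, contradicting Theorem \ref{thmA}.
\end{proof}

\subsection{Holomorphic motions}

Given $Y$, let $\FF_b$ be the foliation defined by $X+bY$.

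\begin{definition}\label{d:stable}
The foliation $\FF$ is \emph{quasiconformally stable} if for every $Y$ there is a continuous family of homeomorphisms $\Theta_b$ of $S$, defined for small $b\in\C$, with the following properties. We have $\Theta_0=\mathrm{id}$, and $\Theta_b$ sends $\FF$ to $\FF_b$. Whenever $t_b$ is a local submersion defining $\FF_b$ and depending holomorphically on $b$, we have $t_b\circ\Theta_b=\psi_b\circ t_0$, where $\psi_b(t)$ is holomorphic in $b$.
\end{definition}

\begin{proof}[Proof of Corollary \ref{corC}]
Fix $Y$, and denote by a dot the derivative at $b=0$. The maps $\psi_b$ form a holomorphic motion. By the $\lambda$-lemma \cite{MSS,BR}, $\dot\psi$ is continuous and $\db\dot\psi$ is locally bounded. Put
$$F=\big(\dot\psi(t_0)-\dot t\,\big)\,\partial_{t_0}.$$
If $t_b$ is replaced by $h_b(t_b)$, the coefficient is multiplied by $h_0'$. So $F$ is a well defined continuous section of $N$ near $K$. The form $\mu=\db F$ is basic and bounded, and it extends to an invariant Beltrami differential on $S^*$. By Lemma \ref{l:potential}, $F$ extends to a potential of $\mu$.

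Differentiating $(X+bY)t_b=0$ gives $X\dot t=-Yt_0$. By \eqref{eq:phi},
$$XF=-\varphi\,X\dot t=\varphi\,Yt_0=\omega(Y).$$
So $\mu$ induces $Y$. There is no invariant line field on $S\setminus\Omega$, so $\mu$ is carried by $\Omega$. Thus condition (ii) of Theorem \ref{thmB} holds, and $B=H_1$. Proposition \ref{p:closed} gives the curve of genus $g_d$ and the closed transversal. Theorem \ref{thmA} gives the Anosov property and the dimension $\frac{d-1}{d+2}$.
\end{proof}

{\bf Question:} Can a foliation of $\mathbb P^2$ with hyperbolic singularities and no foliated cycle carry an invariant line field outside its wandering set?

\begin{thebibliography}{GMN}

\bibitem[Ah]{Ah} L. Ahlfors, \emph{Finitely generated Kleinian groups}, Amer. J. Math. 86 (1964).

\bibitem[AD]{AD} A. Alvarez, B. Deroin, \emph{Stabilit\'e structurelle du feuilletage de Jouanolou de degr\'e 2}, Publ. Math. IH\'ES (2025).

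\bibitem[Be]{Be} L. Bers, \emph{Inequalities for finitely generated Kleinian groups}, J. Analyse Math. 18 (1967).

\bibitem[BR]{BR} L. Bers, H. Royden, \emph{Holomorphic families of injections}, Acta Math. 157 (1986).

\bibitem[DDK]{DDK} B. Deroin, C. Dupont, V. Kleptsyn, \emph{The dimension of harmonic currents on foliated complex surfaces}, arXiv:2503.09152.

\bibitem[Fi]{Fi} T. Firsova, \emph{Topology of generic foliations on Stein manifolds: structure of leaves and Kupka--Smale property}, arXiv:1105.2019.

\bibitem[FS]{FS} J. E. Forn\ae ss, N. Sibony, \emph{Unique ergodicity of harmonic currents on singular foliations of $\mathbb P^2$}, Geom. Funct. Anal. 19 (2010).

\bibitem[GMN]{GMN} L. Gavrilov, H. Movasati, I. Nakai, \emph{On the non-persistence of Hamiltonian identity cycles}, arXiv:0806.0017.

\bibitem[Ge1]{Ge1} S. Gehlawat, \emph{Structural stability of the Jouanolou foliations in every degree}, arXiv:2609.35597.

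\bibitem[Ge2]{Ge2} S. Gehlawat, \emph{The Fatou--Julia decomposition of potential-compatible foliations in $\mathbb P^2$}, arXiv:2612.26468.

\bibitem[GGS]{GGS} \'E. Ghys, X. G\'omez-Mont, J. Saludes, \emph{Fatou and Julia components of transversely holomorphic foliations}, Monogr. Enseign. Math. 38 (2001).

\bibitem[Il]{Il} Yu. Ilyashenko, \emph{Some open problems in real and complex dynamical systems}, Nonlinearity 21 (2008).

\bibitem[MSS]{MSS} R. Ma\~n\'e, P. Sad, D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

\bibitem[RS]{RS} R. Remmert, K. Stein, \emph{\"Uber die wesentlichen Singularit\"aten analytischer Mengen}, Math. Ann. 126 (1953).

\bibitem[St]{St} G. Stolzenberg, \emph{Uniform approximation on smooth curves}, Acta Math. 115 (1966).

\bibitem[Su]{Su} D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics II: structural stability implies hyperbolicity for Kleinian groups}, Acta Math. 155 (1985).

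\bibitem[We]{We} J. Wermer, \emph{The hull of a curve in $\C^n$}, Ann. of Math. 68 (1958).

\end{thebibliography}

\end{document}
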